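\documentclass[11pt]{article}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\hpr}{\widehat{\mathbb{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sz}[1]{|#1|_{\gamma}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of the local convergence of critical multi-type Galton-Watson trees and Boltzmann maps}
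\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small Stephenson proved that critical multi-type Galton-Watson forests and critical Boltzmann planar maps have local limits when they are conditioned to be large. We give a short proof of both results which treats all notions of size at once. It rests on a ratio limit theorem, obtained by exchanging one small subtree for another. The exponential moment assumptions of the original statements are not needed.}\end{quote}

\section{Introduction}

Planar maps are connected graphs drawn on the sphere without crossings. Their enumeration goes back to Tutte \cite{Tutte}. The study of a large random map near its root began with Angel and Schramm \cite{AS} for triangulations and Krikun \cite{Krikun} for quadrangulations. Curien, M\'enard and Miermont \cite{CMM} later derived Krikun's limit from the local limit of a labelled tree.

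Stephenson \cite[Theorem 6.1]{Ste} extended these results to Boltzmann maps, in which a face of degree $k$ carries a weight $q_k$. He showed that a critical Boltzmann map with $n$ vertices converges locally to an infinite map. The same holds with $n$ edges or $n$ faces under an exponential moment assumption, called regular criticality. Most of the difficulty lies in a theorem on multi-type Galton-Watson forests \cite[Theorem 3.1]{Ste}, whose two cases have separate proofs. When the size of a forest counts one type, the proof uses a reduction to monotype trees, the cyclic lemma, the strong ratio theorem for random walks and an induction over the possible lists of roots. When the size is a weighted count of several types, it uses singularity analysis, and this requires exponential moments. Both cases need a preliminary arithmetic study of the possible sizes.

We prove these two theorems, as Theorems \ref{th:trees} and \ref{th:maps} below, by a single argument which assumes only criticality. Let $g(n)$ be the probability that the tree has size $n$, and let $d$ be the period of this sequence. Gluing two trees together shows that $g$ decays more slowly than any exponential. Azuma's inequality therefore survives the conditioning, and tells us how often a given subtree appears in a tree of size $n$. Replacing one such subtree by another, whose size is larger by $d$, gives $g(n+d)\sim g(n)$. Fatou's lemma then identifies the local limit. None of the tools listed in the previous paragraph is used, and neither is the monotype theorem.

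Several ideas are borrowed. Exchanging patterns to obtain a ratio limit theorem is due to Kesten \cite{Kesten}, and was adapted to lattice trees and animals by Madras \cite{Madras}; gluing to get supermultiplicativity is standard in that subject. Our version is closest to that of van der Hofstad and Kager \cite{HK}, who use concentration of pattern counts, and to Neveu's proof \cite{Neveu} of the strong ratio theorem. Concentration of subtree counts in conditioned multi-type trees appears in Stufler \cite{Stufler}. Abraham and Delmas \cite{AD} reduced monotype local convergence to a ratio limit. From \cite{Ste} we keep two devices: lower bounds which add up to $1$, and placing a forest inside a tree. Our passage from trees to maps also follows the route of \cite{Ste}, with shorter steps. No result of \cite{Ste} is used as an input.

The closest recent work is that of Bernard and Stephenson \cite{BeS}. They give a simple proof for a single tree conditioned on the number of vertices of the same type as its root, by transferring the monotype theorem through a decomposition into blocks. Their theorem allows other conditionings on the vertices of that type, but does not cover forests, other root types or weighted sizes, all of which are needed for maps. Abraham, Delmas and Guo \cite{ADG} condition on the whole vector of type counts. They assume only finite means, but require aperiodicity, and rely on a multi-type Dwass formula and a multidimensional local limit theorem. Poudevigne and Th\'evenin \cite{PT} treat linear conditionings by exponential tilting, under aperiodicity and regularity assumptions. For bipartite maps with $n$ edges, Bj\"ornberg and Stef\'ansson \cite{BjS} do not need regular criticality.

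Trees come first: Section 2 sets the notation, Section 3 states the theorem on forests and Section 4 proves it. Section 5 recalls the encoding of maps by trees, and Section 6 states and proves the theorem on maps.

\section{Background on multi-type Galton-Watson trees}

\subsection{Basic definitions}

\noindent\textbf{Trees and forests.} Our trees are rooted, ordered and locally finite, and each vertex has a type in $[K]=\{1,\ldots,K\}$. A forest $\ff$ is a finite sequence of trees, and $\ff_{\leq k}$ is its restriction to heights at most $k$. Forests converge \emph{locally} if each of these restrictions is eventually constant. The \emph{subtree} at a vertex consists of that vertex and all its descendants. We write $\#\ff$ for the number of vertices of $\ff$, $\#_i\ff$ for the number with type $i$, and $\#_{\bt}\ff$ for the number whose subtree is a given finite tree $\bt$.

\medskip

\noindent\textbf{Galton-Watson distributions.} For each type $i$, let $\zeta^{(i)}$ be a probability distribution on finite words over $[K]$. Under $\pr^{(\w)}$, the forest $\F$ has roots whose types form the word $\w$. Vertices reproduce independently, and the types of the children of a vertex of type $i$ form a word with law $\zeta^{(i)}$. When $\w$ is a single letter we write $\T$ instead of $\F$. For a finite tree $\bt$ with root of type $i$, we set $\pi(\bt)=\pr^{(i)}(\T=\bt)$. This is the product, over the vertices of $\bt$, of the probabilities of their offspring words.

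\medskip

\noindent\textbf{Criticality.} Let $m_{i,j}$ be the mean number of children of type $j$ of a vertex of type $i$. Throughout the paper we assume that
\begin{itemize}
\item the matrix $M=(m_{i,j})$ is finite and irreducible, with spectral radius $1$;
\item some type has, with positive probability, a number of children different from $1$.
\end{itemize}
It is classical that $\F$ is then almost surely finite \cite[Chapter II]{Harris}. By the Perron-Frobenius theorem, the solutions of $aM=a$ and of $Mb=b$ are the multiples of two vectors $a$ and $b$ with positive entries. We take $b_1=1$ and set $b(\w)=\sum_l b_{w_l}$. Some type can have two or more children. Otherwise all row sums of $M$ would be at most $1$ and one would be smaller, contradicting $aM=a$.

\begin{lemma}\label{lem:PF}
If $h\in[0,\infty]^K$ satisfies $h\geq Mh$ and $h_1<\infty$, then $h=h_1b$.
\end{lemma}

\begin{proof}
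We have $h\geq M^kh$ for all $k$, so $h$ is finite by irreducibility. The vector $h-Mh$ is nonnegative and orthogonal to $a$, so it is zero.
\end{proof}

\subsection{Trees with holes}

A \emph{context} $\cc$ is a finite tree in which some leaves, called \emph{holes}, are marked and numbered. Its weight $\pi(\cc)$ is the product of the offspring probabilities of its vertices other than the holes. Suppose that the types of the holes form the word $\w$. For a forest $\ff$ with roots $\w$, we let $\cc[\ff]$ be the tree obtained by replacing the $l$-th hole by the $l$-th tree of $\ff$, for every $l$. If the root of $\cc$ has type $1$ and $B$ is a measurable set of such forests, the branching property gives
\begin{equation}\label{eq:context}
\pr^{(1)}\big(\T\in\cc[B]\big)=\pi(\cc)\,\pr^{(\w)}(B).
\end{equation}

\begin{lemma}\label{lem:context}
For every nonempty word $\w$, there is a context of positive weight whose root has type $1$ and whose holes have types $\w$.
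\end{lemma}

\begin{proof}
For any types $i$ and $j$, some finite tree of positive probability has a root of type $i$ and a vertex of type $j$. Cutting it at that vertex gives a context with root $i$ and one hole $j$. In the same way, a vertex with at least two children gives a context with two holes. Contexts can be inserted into holes, and their weights then multiply. Attaching one-hole contexts below and above our two-hole context, we can thus prescribe the types of its root and of both holes. Iterating gives any number of holes.
\end{proof}

\subsection{Size and periodicity}

Fix a nonzero vector $\gamma\in\Z_+^K$, and normalize $a$ by $a\cdot\gamma=1$. The \emph{size} of a forest is $\sz{\ff}=\sum_i\gamma_i\,\#_i\ff$. Holes do not count in the size of a context, so that $\sz{\cc[\ff]}=\sz{\cc}+\sz{\ff}$. For $n\in\Z$, let
\[g(n)=\pr^{(1)}\big(\sz{\T}=n\big).\]

\begin{lemma}\label{lem:period}
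There are integers $d\geq1$ and $\alpha$ such that $g$ vanishes outside $\alpha+d\Z$, and $g(n)^{1/n}\to1$ as $n\to\infty$ in $\alpha+d\Z$.
\end{lemma}

\begin{proof}
The vector $h_i=\E^{(i)}[\sz{\T}]$ satisfies $h=\gamma+Mh$, so it is not a finite multiple of $b$. By Lemma \ref{lem:PF}, $\sum_n ng(n)=h_1=\infty$.

Take a context $\cc$ from Lemma \ref{lem:context} with $\w=(1,1)$, and set $\tilde g(n)=\pi(\cc)\,g(n-\sz{\cc})$. By \eqref{eq:context},
\[\tilde g(m+n)\geq\tilde g(m)\,\tilde g(n).\]
The support of $\tilde g$ is unbounded and closed under addition, so it contains all large multiples of its greatest common divisor $d$. By Fekete's lemma on supermultiplicative sequences, $\tilde g(dn)^{1/n}$ has a limit in $(0,1]$. This limit is $1$ because $\sum_n ng(n)=\infty$. Take $\alpha=-\sz{\cc}$.
\end{proof}

To avoid tracking residues modulo $d$, we will use windows of length $d$. For a word $\x$ and $n\in\Z$, let
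\[p_{\x}(n)=\pr^{(\x)}\big(n\leq\sz{\F}<n+d\big),\]
and write $p$ for $p_1$. Thus $p(n)$ is the value of $g$ at the only point of $\alpha+d\Z$ in $[n,n+d)$, and $p(n)^{1/n}\to1$ along all integers.

\section{Infinite multi-type Galton-Watson trees and forests}

\subsection{The infinite forest}

We recall the construction of Kurtz, Lyons, Pemantle and Peres \cite{KLPP}. Let $\w$ be a nonempty word. Under $\hpr^{(\w)}$, one root is declared \emph{special}, the $l$-th one being chosen with probability $b_{w_l}/b(\w)$. A special vertex of type $i$ has offspring $\x$, with the $l$-th child as its only special child, with probability
\[\zeta^{(i)}(\x)\,b_{x_l}/b_i.\]
These numbers add up to $1$ because $Mb=b$. The other vertices reproduce according to $\zeta$ and have no special children. The special vertices form the \emph{spine}, which is almost surely the only infinite line of descent.

The ratios of entries of $b$ telescope along the spine. Summing over the position of the special vertex at height $k$, we get
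\begin{equation}\label{eq:biased}
\hpr^{(\w)}(\F_{\leq k}=\ff)=\frac{b(\x)}{b(\w)}\,\pr^{(\w)}(\F_{\leq k}=\ff),
\end{equation}
where $\x$ lists the types at height $k$ in $\ff$.

Now let $\cc$ be as in \eqref{eq:context}. If $\T$ has the form $\cc[\ff]$, its spine must go through a hole. Under $\hpr^{(1)}$, the probability that $\T$ has this form and the $l$-th hole is special is $\pi(\cc)b_{w_l}$. Given this event, the subtrees at the holes are independent, and only the $l$-th has a special root. Summing over $l$ gives
\begin{equation}\label{eq:contexthat}
\hpr^{(1)}\big(\T\in\cc[B]\big)=\pi(\cc)\,b(\w)\,\hpr^{(\w)}(B).
\end{equation}

\subsection{Convergence to the infinite forest}

\begin{theo}\label{th:trees}
For every nonempty word $\w$, there is an integer $\alpha_{\w}$ such that $\sz{\F}\in\alpha_{\w}+d\Z$ almost surely under $\pr^{(\w)}$. As $n\to\infty$ in $\alpha_{\w}+d\Z$,
\begin{equation}\label{eq:asymp}
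\pr^{(\w)}\big(\sz{\F}=n\big)\sim b(\w)\,p(n),
\end{equation}
and, for every $k$, the law of $\F_{\leq k}$ under $\pr^{(\w)}(\,\cdot\mid\sz{\F}=n)$ converges in total variation to its law under $\hpr^{(\w)}$. In particular, the conditioned forest converges locally in distribution to a forest with law $\hpr^{(\w)}$.
\end{theo}

This contains both cases of \cite[Theorem 3.1]{Ste}, which assumes in addition that $\gamma=(1,0,\ldots,0)$ or that $\zeta$ has exponential moments.

\section{Proof of Theorem \ref{th:trees}}

\subsection{The main ingredient}

We only need one estimate, for one root type:
\begin{equation}\tag{$H$}\label{eq:H}
g(n+d)\sim g(n)\qquad\text{as $n\to\infty$ in $\alpha+d\Z$.}
\end{equation}
Equivalently, $p(n-s)\sim p(n)$ for every fixed $s\in\Z$.

\medskip

\noindent\textbf{Proof of Theorem \ref{th:trees}, assuming \eqref{eq:H}.} Let $h_i=\liminf_n p_i(n)/p(n)\in[0,\infty]$. We first claim that, for every word $\x$ and every $s\in\Z$,
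\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{p_{\x}(n-s)}{p(n)}\geq\sum_l h_{x_l}.
\end{equation}
Let $S_l$ be the total size of the trees of $\F$ other than the $l$-th, and fix $R\in\N$. If $\sz{\F}>2R$, at most one index $l$ satisfies $S_l\leq R$. For large $n$ we thus have
\[p_{\x}(n-s)\geq\sum_l\sum_{r=0}^R\pr^{(\x)}(S_l=r)\,p_{x_l}(n-s-r).\]
Divide by $p(n)$, let $n\to\infty$ using \eqref{eq:H}, and then let $R\to\infty$. This proves \eqref{eq:lower}.

Splitting according to the children of the root gives $p_i(n)=\sum_{\x}\zeta^{(i)}(\x)\,p_{\x}(n-\gamma_i)$. By Fatou's lemma and \eqref{eq:lower}, we get $h\geq Mh$. Since $h_1=1$, Lemma \ref{lem:PF} shows that $h=b$.

We can now treat $\w=(1)$. Let $\bt$ be a tree of height at most $k$, let $\x$ list its types at height $k$, and let $s$ be the total size of its lower vertices. For large $n\in\alpha+d\Z$,
\[\pr^{(1)}\big(\T_{\leq k}=\bt\;\big|\;\sz{\T}=n\big)=\pr^{(1)}(\T_{\leq k}=\bt)\,\frac{p_{\x}(n-s)}{p(n)}.\]
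Call this quantity $\mu_n(\bt)$, and let $\mu(\bt)=\hpr^{(1)}(\T_{\leq k}=\bt)$. By \eqref{eq:lower} and \eqref{eq:biased}, $\liminf_n\mu_n(\bt)\geq\mu(\bt)$. Both $\mu_n$ and $\mu$ are probability measures on a countable set, so their total variation distance is $\sum_{\bt}(\mu(\bt)-\mu_n(\bt))^+$. It tends to $0$ by dominated convergence.

For a general word $\w$, take $\cc$ from Lemma \ref{lem:context} and set $\alpha_{\w}=\alpha-\sz{\cc}$. By \eqref{eq:context}, $\sz{\F}\in\alpha_{\w}+d\Z$ almost surely. If $B$ depends only on $\F_{\leq k}$, then the event $\{\T\in\cc[B]\}$ depends on finitely many generations of $\T$. The case just proved, together with \eqref{eq:context} and \eqref{eq:contexthat}, gives, along $\alpha_{\w}+d\Z$,
\[\frac{\pr^{(\w)}\big(B\cap\{\sz{\F}=n\}\big)}{p(n+\sz{\cc})}
=\frac{\pr^{(1)}\big(\T\in\cc[B]\;\big|\;\sz{\T}=n+\sz{\cc}\big)}{\pi(\cc)}
\longrightarrow b(\w)\,\hpr^{(\w)}(B).\]
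Taking for $B$ the set of all forests and using \eqref{eq:H} gives \eqref{eq:asymp}. Dividing by this special case gives $\pr^{(\w)}(B\mid\sz{\F}=n)\to\hpr^{(\w)}(B)$, and convergence in total variation follows as above. \qed

\subsection{Counting subtrees}

The next lemma needs no moment assumption beyond finite means. We only concentrate bounded variables, which yields lower bounds on the type counts, and criticality turns these into upper bounds.

\begin{lemma}\label{lem:count}
Let $\w$ be a word, $\bt$ a finite tree with root of type $i$, and $\varepsilon>0$. The probabilities
\[\pr^{(\w)}\big(\sz{\F}=n,\ |\#_i\F-a_in|>\varepsilon n\big)\quad\text{and}\quad\pr^{(\w)}\big(\sz{\F}=n,\ |\#_{\bt}\F-a_i\pi(\bt)n|>\varepsilon n\big)\]
decay exponentially in $n$.
\end{lemma}

\begin{proof}
Call an event $A$ \emph{rare} if $\pr^{(\w)}(A\cap\{\sz{\F}=n\})$ decays exponentially in $n$. For functions $X$ and $Y$ of the forest, write $X\approx Y$ if $\{|X-Y|>\delta\,\#\F\}$ is rare for every $\delta>0$. This relation is transitive and preserved by finite linear combinations. We apply it to vectors coordinate by coordinate.

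We first show that
\begin{equation}\label{eq:azuma}
\#_{\bt}\F\approx\pi(\bt)\,\#_i\F.
\end{equation}
List the vertices $u_1,u_2,\ldots$ of $\F$ in depth-first order, one tree after another, and let $\mathcal G_k$ be the $\sigma$-field generated by the offspring words of the first $k$ of them. Set
\[D_k=\ind_{\{\text{the subtree at $u_k$ is $\bt$}\}}-\pi(\bt)\,\ind_{\{\text{$u_k$ has type $i$}\}},\]
with $D_k=0$ if $k>\#\F$. The $\sigma$-field $\mathcal G_{k-1}$ determines whether $u_k$ exists and what its type is, and says nothing more about its subtree. Hence $\E^{(\w)}[D_k\mid\mathcal G_{k-1}]=0$. Moreover $D_k$ is $\mathcal G_{k+s-1}$-measurable, where $s=\#\bt$. Along each residue class of $k$ modulo $s$, the $D_k$ are therefore martingale differences bounded by $1$. Azuma's inequality \cite{Azuma} states that a sum of at most $N$ such differences exceeds $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(2N)}$. Applying it to each class with $\lambda=\delta N/s$, we get
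\[\pr^{(\w)}\big(\#\F=N,\ |\#_{\bt}\F-\pi(\bt)\#_i\F|>\delta N\big)\leq\pr^{(\w)}\Big(\Big|\sum_{k=1}^ND_k\Big|>\delta N\Big)\leq 2s\,e^{-\delta^2N/(2s^2)}.\]
A forest of size $n$ has at least $n/\max_j\gamma_j$ vertices. Summing over these values of $N$ proves \eqref{eq:azuma}.

Next, consider the row vector $\nu=(\#_j\F)_{j\in[K]}$. Let $k_j(\mathbf s)$ be the number of children of type $j$ of the root of a tree $\mathbf s$, and fix $\delta>0$. Since trees are almost surely finite, for each type $l$ there is a finite set $\mathcal S_l$ of finite trees with root of type $l$ such that $\sum_{\mathbf s\in\mathcal S_l}\pi(\mathbf s)k_j(\mathbf s)\geq m_{l,j}-\delta$ for all $j$. Count the vertices of type $j$ according to the subtree at their parent. By \eqref{eq:azuma}, outside a rare event we have, for all $j$,
\[\nu_j\geq\sum_l\sum_{\mathbf s\in\mathcal S_l}k_j(\mathbf s)\,\#_{\mathbf s}\F\geq(\nu M)_j-2\delta\,\#\F.\]
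But $(\nu-\nu M)\cdot b=0$. These lower bounds therefore force $(\nu-\nu M)_j\leq2\delta\,\#\F\sum_lb_l/b_j$ for all $j$. As $\delta$ is arbitrary, $\nu-\nu M\approx0$.

The linear map $z\mapsto(z-zM,\,z\cdot\gamma)$ is injective, and it sends $\nu-\sz{\F}\,a$ to $(\nu-\nu M,0)$. Hence $\nu\approx\sz{\F}\,a$, and \eqref{eq:azuma} gives $\#_{\bt}\F\approx a_i\pi(\bt)\sz{\F}$. Finally, summing coordinates gives $\#\F\approx\sz{\F}\sum_ja_j$, so $\#\F\leq2\sz{\F}\sum_ja_j$ outside a rare event. The error $\delta\,\#\F$ may thus be replaced by $\varepsilon\sz{\F}$.
\end{proof}

\subsection{Proving \eqref{eq:H}}

By Lemma \ref{lem:period}, there are trees $\bt$ and $\bt'$ of positive probability, with roots of type $1$, such that $\sz{\bt}\geq1$ and $\sz{\bt'}=\sz{\bt}+d$. Distinct occurrences of $\bt$ as a subtree are disjoint, so $\#_{\bt}\T\leq\sz{\T}$. By Lemmas \ref{lem:period} and \ref{lem:count}, conditionally on $\sz{\T}=n$, the bounded variable $\#_{\bt}\T/n$ converges in probability to $a_1\pi(\bt)$. Thus, along $\alpha+d\Z$,
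\begin{equation}\label{eq:mean}
\frac{\E^{(1)}\big[\#_{\bt}\T\,;\,\sz{\T}=n\big]}{\pi(\bt)}\sim a_1\,n\,g(n),
\end{equation}
and the same holds for $\bt'$.

A tree with a marked occurrence of $\bt$ corresponds to exactly one context $\cc$ with a single hole of type $1$. The tree is $\cc[\bt]$, and its probability is $\pi(\cc)\pi(\bt)$. The same hole can be filled with $\bt'$ instead. Summing over such contexts with root of type $1$, we obtain
\[\frac{\E^{(1)}\big[\#_{\bt}\T\,;\,\sz{\T}=n\big]}{\pi(\bt)}
=\sum_{\cc\,:\,\sz{\cc}=n-\sz{\bt}}\pi(\cc)
=\frac{\E^{(1)}\big[\#_{\bt'}\T\,;\,\sz{\T}=n+d\big]}{\pi(\bt')}.\]
By \eqref{eq:mean}, $n\,g(n)\sim(n+d)\,g(n+d)$. This proves \eqref{eq:H}, and with it Theorem \ref{th:trees}. \qed

\section{Background on random planar maps}

\subsection{Maps and Boltzmann distributions}

Maps are considered up to orientation-preserving homeomorphisms of the sphere. A map is \emph{rooted} if it has a distinguished oriented edge, from $e^-$ to $e^+$, and \emph{pointed} if it has a distinguished vertex $r$. A rooted and pointed map is \emph{positive}, \emph{null} or \emph{negative} according to the sign of $\mathrm{dist}(r,e^+)-\mathrm{dist}(r,e^-)$. Reversing the root edge exchanges positive and negative maps. We write $\#V$, $\#E$ and $\#F$ for the numbers of vertices, edges and faces.

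The ball of radius $k$ of a rooted map is formed by the edges having an endpoint at distance less than $k$ from $e^+$. Rooted maps converge \emph{locally} if each of their balls is eventually constant. The limits which are not finite maps are called \emph{infinite maps}. A sequence which converges to a finite map is eventually equal to it.

Let $\q=(q_k)_{k\geq1}$ be nonnegative weights, with $q_k>0$ for some $k\geq3$. The weight of a map is $\prod_fq_{\deg f}$, where $f$ runs over its faces. By convention, the map with no edges is positive and has weight $1$. We assume that $\q$ is \emph{admissible}, which means that the total weight of rooted and pointed maps is finite. Normalizing the weights gives a law $B_{\q}$ on rooted and pointed maps, and a law $B_{\q}^{\emptyset}$ on rooted maps. We let $Z^+$ and $Z^0$ be the total weights of positive and null maps.

\subsection{The Bouttier-Di Francesco-Guitter bijection}

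\noindent\textbf{Mobiles.} A \emph{mobile} is a tree with four types, with a label $\ell(v)$ on each vertex of type $1$ or $2$, subject to the following rules. Children of type $1$ vertices have type $3$. A non-root vertex of type $2$ has a single child, of type $4$. Children of vertices of type $3$ or $4$ have type $1$ or $2$. The root has either type $1$ and label $0$, or type $2$, label $1/2$ and two children, both of type $4$. Finally, if a vertex of type $3$ or $4$ has children $v_1,\ldots,v_k$ and parent $v_0=v_{k+1}$, then
\begin{equation}\label{eq:labels}
\ell(v_{j+1})-\ell(v_j)+\tfrac12\ind_{\{v_j\text{ has type }1\}}+\tfrac12\ind_{\{v_{j+1}\text{ has type }1\}}\in\Z_+\qquad(0\leq j\leq k).
\end{equation}
We call $\ell(v_j)-\ell(v_0)$ the \emph{displacement} of $v_j$.

\medskip

\noindent\textbf{The bijection.} Let $\theta$ be a finite mobile. Its \emph{corners} are the angular sectors at vertices of types $1$ and $2$, in the cyclic order of the contour. The \emph{successor} of a corner with label $\ell$ is the first following corner of type $1$ whose label is smaller than $\ell$. By \eqref{eq:labels} that label is $\lceil\ell\rceil-1$, so this is the usual definition. Draw non-crossing arcs from each corner to its successor, or to a new vertex $r$ if it has none. Keep only the arcs and their endpoints, and merge the two arcs at each vertex of type $2$ into one edge. This gives a map $\Psi(\theta)$, pointed at $r$. Its root edge contains the arc leaving the first corner of the root of $\theta$. It is oriented against this arc if the root has type $1$, and along it otherwise.

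By \cite{BDFG}, $\Psi$ is a bijection from mobiles with root of type $1$ to positive maps, and from mobiles with root of type $2$ to null maps. The one-vertex mobile corresponds to the map with no edges. For every other mobile and $I\in\{V,E,F\}$,
\begin{equation}\label{eq:sizes}
\#I(\Psi(\theta))=\sz{\theta}-\gamma_1+\alpha_I,
\end{equation}
where $\gamma$ is respectively $(1,0,0,0)$, $(1,0,1,1)$ or $(0,0,1,1)$, and where $\alpha_V=2$ and $\alpha_E=\alpha_F=0$.

\medskip

\noindent\textbf{Random mobiles.} Let $x=Z^+$ and $y=\sqrt{Z^0}$, and define $\zeta$ as follows. A vertex of type $1$ has $k$ children of type $3$ with probability $x^{-1}(1-x^{-1})^k$. A vertex of type $2$ has one child of type $4$. A vertex of type $3$, respectively $4$, has $k$ children of type $1$ and $k'$ of type $2$, in uniform order, with probability proportional to
\[x^ky^{k'}\binom{2k+k'+1}{k+1}\binom{k+k'}{k}q_{2k+k'+2},\quad\text{respectively}\quad x^ky^{k'}\binom{2k+k'}{k}\binom{k+k'}{k}q_{2k+k'+1}.\]
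If $\q$ is supported on even integers (the \emph{bipartite case}), then $Z^0=0$ and we keep only types $1$ and $3$. A forest with roots $(1)$ or $(2,2)$ is made into a mobile in two steps. In the second case, its two roots are merged. Then, independently at each vertex of type $3$ or $4$, the displacements of the children are chosen uniformly among those allowed by \eqref{eq:labels}.

\begin{prop}[Miermont \cite{M06}]\label{prop:M06}
The offspring distribution $\zeta$ is well defined and irreducible. The image under $\Psi$ of the mobile built from $\pr^{(1)}$ has law $B_{\q}(\,\cdot\mid\text{positive})$. Outside the bipartite case, the image of the mobile built from $\pr^{(2,2)}$ has law $B_{\q}(\,\cdot\mid\text{null})$.
\end{prop}

The sequence $\q$ is \emph{critical} if the mean matrix of $\zeta$ has spectral radius $1$. The assumptions of Section 2 then hold. (In \cite{M06,Ste} the same condition is written with the $3\times3$ matrix obtained by identifying each vertex of type $2$ with its child.)

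\section{Convergence to infinite Boltzmann maps}

The subsequences considered in \cite{Ste} are $\alpha_I+d_I\Z_+$, where
\begin{align*}
d_V&=\gcd\big(\{k\geq1:q_{2k+2}>0\}\cup\{k\geq1\text{ odd}:q_{k+2}>0\}\big),\\
d_E&=\gcd\big(\{k\geq1:q_{2k}>0\}\cup\{k\geq1\text{ odd}:q_k>0\}\big),
\end{align*}
and $d_F$ is $1$ if some $q_{2k}$ is positive and $2$ otherwise.

\begin{theo}\label{th:maps}
Let $\q$ be critical. There is a random infinite rooted map $(M_\infty,E_\infty)$ with the following property. For each $I\in\{V,E,F\}$, there is a divisor $d$ of $d_I$ such that, for large $n$, the event $\{\#I=n\}$ has positive probability exactly when $n\in\alpha_I+d\Z$. As $n\to\infty$ in this set, the rooted map sampled from either $B_{\q}(\,\cdot\mid\#I=n)$ or $B^{\emptyset}_{\q}(\,\cdot\mid\#I=n)$ converges locally in distribution to $(M_\infty,E_\infty)$.
\end{theo}

This contains \cite[Theorem 6.1]{Ste}, which assumes regular criticality when $I\neq V$.

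\subsection{Proof of Theorem \ref{th:maps}}

Fix $I$, take $\gamma$ as in \eqref{eq:sizes}, and let $d$ be given by Lemma \ref{lem:period}. In the bipartite case, every mention of null maps or of the word $(2,2)$ should be ignored.

\subsubsection{The possible sizes}\label{sec:sizes}

The one-vertex tree has positive probability under $\pr^{(1)}$, so $\alpha\equiv\gamma_1\pmod d$. By \eqref{eq:sizes}, the congruence
\begin{equation}\label{eq:cong}
\#I\equiv\alpha_I\pmod d
\end{equation}
holds for all positive maps of nonzero weight with at least one edge. A map with at least two vertices can be rooted and pointed so as to be positive, so \eqref{eq:cong} holds for all such maps of nonzero weight. By irreducibility, these include a null map. By Theorem \ref{th:trees} with $\w=(2,2)$, all null maps of nonzero weight have the same value of $\#I$ modulo $d$, so they all satisfy \eqref{eq:cong}. By \eqref{eq:asymp}, every large $n\in\alpha_I+d\Z$ is attained with positive probability, by both positive and null maps.

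A path with $k$ edges has weight $q_{2k}$ and $(\#V,\#E,\#F)=(k+1,k,1)$. A cycle with $k$ edges has weight $q_k^2$ and $(\#V,\#E,\#F)=(k,k,2)$. Applying \eqref{eq:cong} to these two families shows that $d$ divides $d_I$.

\subsubsection{Infinite mobiles and the bijection}

Call an infinite mobile \emph{descending} if it has a unique infinite line of descent, its spine, and if the labels of the type $1$ vertices on the spine are unbounded below. As in \cite{CMM,Ste}, a spine vertex with a low label acts as a barrier for the arcs. This lets us extend $\Psi$ by continuity, without constructing the infinite map separately.

\begin{lemma}\label{lem:cont}
If finite mobiles $\theta_n$ converge locally, labels included, to a descending mobile $\theta$, then the rooted maps $\Psi(\theta_n)$ converge locally to an infinite map $\Psi(\theta)$ which depends only on $\theta$.
\end{lemma}

\begin{proof}
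Let $v$ be a vertex of $\theta$ of type $1$ or $2$. Choose a spine vertex $u$ of type $1$, higher than $v$, with $\ell(u)<\ell(v)$. The part of $\theta$ outside the subtree at $u$ is finite, so for large $n$ the mobiles $\theta_n$ and $\theta$ differ only among the strict descendants of $u$. The corners of $\theta_n$ outside the subtree at $u$ then form an interval $J$ of the cyclic order which, with its types and labels, does not depend on $n$. It contains the corners of $v$, and it is immediately preceded and followed by corners of $u$.

An arc leaving $v$ ends, at the latest, at the corner of $u$ which follows $J$. An arc arriving at $v$ starts from a label larger than $\ell(v)$, so it can neither start at a corner of $u$ nor pass over one. It therefore runs within $J$. Thus the arcs at $v$ and their endpoints can be read from $J$. Their cyclic order around $v$ can also be read from $J$, because non-crossing arcs sharing a corner are ordered by the positions of their other ends.

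Consider the plane graph formed by the arcs of $\theta_n$, each arc being named after its starting corner. We have shown that the cyclic list of arcs at any given vertex of $\theta$ is eventually constant, and that these arcs lead to fixed vertices of $\theta$. By induction on the radius, every ball of this graph around the root of $\theta_n$ is eventually constant. This graph is $\Psi(\theta_n)$ with some edges subdivided once, so $\Psi(\theta_n)$ converges locally. The limit is infinite because $\#E(\Psi(\theta_n))\to\infty$. Interlacing two sequences shows that it depends only on $\theta$.
\end{proof}

Taking for $\theta_n$ the mobile $\theta$ cut at the $n$-th type $1$ vertex of its spine shows that this extension of $\Psi$ is measurable.

\subsubsection{The labels on the spine}

\begin{lemma}\label{lem:spine}
The mobiles built from $\hpr^{(1)}$ and $\hpr^{(2,2)}$ are almost surely descending.
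\end{lemma}

\begin{proof}
The types along the spine form an irreducible Markov chain, with transition probabilities $m_{i,j}b_j/b_i$. It visits type $1$ infinitely often, and the labels at these visits form a random walk on $\Z$. A symmetric random walk which is not constant is almost surely unbounded below, so it suffices to check these two properties.

For symmetry we use the reflection from \cite{Ste}. At a special vertex of type $3$ or $4$, reverse the order of the children and change the signs of their displacements. This lists the numbers in \eqref{eq:labels} backwards, so it is an involution on the allowed configurations. It preserves their probabilities and the type of the special child, whose displacement changes sign. Given the types along the spine, the displacements along it are therefore independent and symmetric.

Now take $k\geq3$ with $q_k>0$. If $k$ is even, a vertex of type $3$ can have exactly $k/2-1$ children, all of type $1$ and with displacement $-1$. If $k$ is odd, a vertex of type $3$ can have exactly $k-2$ children, all of type $2$, and a vertex of type $4$ can have exactly $(k-1)/2$ children, all of type $1$, with every displacement equal to $-1/2$. In both cases the walk makes a step of $-1$ with positive probability.
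\end{proof}

\subsubsection{The pointed case}

Let $n\to\infty$ in $\alpha_I+d\Z$, and set $n'=n+\gamma_1-\alpha_I$. By Section \ref{sec:sizes}, Theorem \ref{th:trees} applies to $\pr^{(\w)}(\,\cdot\mid\sz{\F}=n')$ for both $\w=(1)$ and $\w=(2,2)$. Given the forest, the law of the labels up to height $k$ depends only on $\F_{\leq k}$. The conditioned mobiles therefore converge in distribution to those built from $\hpr^{(\w)}$. By Skorokhod's representation theorem and Lemmas \ref{lem:cont} and \ref{lem:spine}, their images under $\Psi$ converge too. By Proposition \ref{prop:M06}, this proves convergence for positive and for null maps, and reversing the root edge gives it for negative maps.

Under $B_{\q}(\,\cdot\mid\#I=n)$, the probabilities of being positive, negative and null are proportional to
\[Z^+\pr^{(1)}\big(\sz{\T}=n'\big),\qquad Z^+\pr^{(1)}\big(\sz{\T}=n'\big),\qquad Z^0\,\pr^{(2,2)}\big(\sz{\F}=n'\big).\]
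By \eqref{eq:asymp}, they converge to probabilities proportional to $Z^+$, $Z^+$ and $2b_2Z^0$. The rooted map thus converges to the corresponding mixture $(M_\infty,E_\infty)$ of the three limits. Neither these weights nor the laws $\hpr^{(\w)}$ depend on $I$.

\subsubsection{The non-pointed case}

We remove the point by concentration of the number of vertices, as in \cite{Abraham,BJM,Ste}. A rooted map can be pointed in $\#V$ ways. Hence $B_{\q}^{\emptyset}(\,\cdot\mid\#I=n)$ has density $X_n/\E[X_n]$ with respect to the law of the rooted map under $B_{\q}(\,\cdot\mid\#I=n)$, where $X_n=a_1n/\#V$. Here and below, $\E$ and $\pr$ refer to the latter law.

We have $\#V=1+\#_1\F$, and the probabilities of the conditioning events are $e^{-o(n)}$ by \eqref{eq:asymp} and Lemma \ref{lem:period}. Lemma \ref{lem:count}, applied to $\w=(1)$ and $\w=(2,2)$, then shows that $\pr(|X_n-1|>\varepsilon)$ decays exponentially for every $\varepsilon>0$. Since $X_n\leq a_1n$,
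\[\E|X_n-1|\leq\varepsilon+(1+a_1n)\,\pr\big(|X_n-1|>\varepsilon\big),\]
so $X_n\to1$ in $L^1$. The total variation distance between the two laws on rooted maps tends to $0$, and they have the same local limit. \qed

\end{document}
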